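\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\LP}{\mathcal{LP}_k}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Curvature of the Space of Partitioned Networks:\\ A Short Proof by Lifting Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioned measure networks give a common model for graphs, hypergraphs and their attributed variants. Zhang, Lan, Zhou, Barbensi, Stumpf, Wang and Needham proved that these objects, with labels in Hilbert spaces, form an Alexandrov space of non-negative curvature. We give a short, self-contained proof of their theorem. We show that any countable tree of networks lifts to a closed convex cone in a Hilbert space, so that edge lengths are preserved and no distance decreases. Lifting an edge gives geodesics, a two-edge path gives the triangle inequality, a ray gives completeness, and a tripod gives the curvature bound. The argument needs no classification of geodesics, no parametrization by the unit interval, and no general result from Alexandrov geometry.
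\end{abstract}

\section{Introduction}

Relational data rarely come with a preferred ordering of their nodes, so comparing two data sets involves matching them. The Gromov-Wasserstein distance does this by minimizing a distortion over couplings of measures~\cite{memoli,CM}. It has variants for networks with node labels~\cite{vayer}, for hypergraphs~\cite{redko,hyper}, and for structures that combine pairwise and higher-order relations~\cite{demetci}. Sturm~\cite{sturm} showed that the quadratic Gromov-Wasserstein distance is geodesic and non-negatively curved, and he used this to construct tangent cones and gradient flows.

Zhang et al.~\cite{zhang} brought these variants together in the space of \emph{labelled partitioned measure networks}. Their main theorem states that it is an Alexandrov space of non-negative curvature. Their proof adapts Sturm's methods and treats the triangle inequality, geodesics, completeness and curvature separately. Its longest step classifies all geodesics by dyadic subdivision, and the curvature bound depends on that step.

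More recently, Bauer, M\'emoli, Needham and Nishino~\cite{submetry} studied networks with kernels valued in a metric space $Z$. Starting from the existence of optimal couplings and the metric property~\cite{ZGW}, they approximate couplings by maps of the unit interval and obtain a submetry from $L^p([0,1]^2,Z)$ onto the space of networks. They then transfer geometric properties along this submetry.

In this paper, we observe that the theorem of~\cite{zhang} does not require a Hilbert space serving all networks at once. Each of its assertions concerns countably many networks, and needs exact distances only along the edges of a tree. A Hilbert space adapted to that tree comes directly from the couplings.

\smallskip\noindent\textbf{Contributions.}
First, we encode the kernel and labels of a network, over all $k$ classes, as one vector built on a single probability space. Every vector of a certain closed convex cone encodes a network, so interpolations and limits can be taken in the cone.

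Second, we prove one lifting statement for trees of networks (Proposition~\ref{prop:tree}) and deduce each part of the theorem from it in a few lines. The only inputs are textbook facts from measure theory.

Third, we recover the classification of geodesics as a short corollary, which the main proof does not use. The theorem and the individual tools are known, and our contribution is the shorter argument. Remark~\ref{rem:prior} records the origins of the ideas.

\smallskip\noindent\textbf{Overview.}
Section~\ref{sec:setting} gives the definitions and states the theorem. Sections~\ref{sec:real}--\ref{sec:proof} contain its proof, and Section~\ref{sec:consequences} derives some consequences. Section~\ref{sec:discussion} compares the argument with the earlier ones.

\section{Metric geometry of labelled partitioned networks}\label{sec:setting}

\subsection{Networks and their distance}

Fix $k\geq1$ and Hilbert spaces $\Lambda_1,\dots,\Lambda_k$, regarded as real and not assumed separable. Indices $i,j$ range over $\{1,\dots,k\}$, and all maps are Borel. We write $L^2(\mu;\Lambda)$ for the Bochner space and $\Pi(\mu,\mu')$ for the set of couplings of $\mu$ and $\mu'$. The following definitions are those of~\cite{zhang}, with exponent $p=2$.

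\begin{defn}[Labelled partitioned measure network]
A \define{labelled $k$-partitioned measure network}, or simply a \define{network}, is a tuple $L=((X_i,\mu_i),\omega,(\iota_i))$ consisting of
\begin{itemize}
\item disjoint Polish probability spaces $(X_i,\mu_i)$;
\item a kernel $\omega:(\sqcup_iX_i)^2\to[0,\infty)$ whose restriction to each $X_i\times X_j$ lies in $L^2(\mu_i\otimes\mu_j)$;
\item labelling functions $\iota_i\in L^2(\mu_i;\Lambda_i)$.
\end{itemize}
The collection of networks is denoted $\LP$. Primes and superscripts on $L$ carry over to its data.
\end{defn}

\begin{remark}[The condition on labels]
In~\cite{zhang}, the requirement on $\iota_i$ is that $(x,y)\mapsto\|\iota_i(x)-\iota_i(y)\|$ be square integrable. This is equivalent to ours. A Borel map from a Polish space to a metric space has separable range~\cite{frolik}, so $\iota_i$ is strongly measurable, and Fubini's theorem gives a point $y$ with $\iota_i-\iota_i(y)\in L^2(\mu_i;\Lambda_i)$. The converse follows from the triangle inequality.
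\end{remark}

\begin{defn}[Labelled partitioned network distance]
A \define{partitioned coupling} of $L$ and $L'$ is a tuple $\pi=(\pi_i)$ with $\pi_i\in\Pi(\mu_i,\mu_i')$. Its \define{distortion} $\dis(\pi)\geq0$ is given by
\begin{equation}\label{eq:dis}
\begin{split}
\dis(\pi)^2={}&\sum_{i,j}\iint|\omega(x,y)-\omega'(x',y')|^2\,\diff\pi_i(x,x')\,\diff\pi_j(y,y')\\
&+\sum_i\int\|\iota_i(x)-\iota_i'(x')\|^2\,\diff\pi_i(x,x').
\end{split}
\end{equation}
We set $D(L,L')=\inf_\pi\dis(\pi)$ and $d_{\LP}=\frac12D$.
\end{defn}

\begin{defn}[Weak isomorphism]
A \define{weak isomorphism} from $\overline L$ to $L$ is a tuple of maps $\phi_i:\overline X_i\to X_i$ such that $(\phi_i)_\#\overline\mu_i=\mu_i$ and, almost everywhere,
\[
\overline\omega(x,y)=\omega(\phi_i(x),\phi_j(y))\ \text{ on }\overline X_i\times\overline X_j,
\qquad \overline\iota_i=\iota_i\circ\phi_i\ \text{ on }\overline X_i.
\]
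Two networks are \define{weakly isomorphic} if some network has a weak isomorphism to each of them. The proof below shows that this is an equivalence relation. We write $[L]$ for the class of $L$ and $[\LP]$ for the quotient.
\end{defn}

\subsection{Geodesics and curvature}

\begin{defn}[Alexandrov space]
A \define{geodesic} in a metric space is a path $\gamma$ on $[0,1]$ with $d(\gamma(s),\gamma(t))=|t-s|\,d(\gamma(0),\gamma(1))$ for all $s,t$. A metric space is an \define{Alexandrov space of non-negative curvature} if it is complete, any two points are joined by a geodesic, and
\begin{equation}\label{eq:curv}
d(\gamma(t),x)^2\geq(1-t)\,d(\gamma(0),x)^2+t\,d(\gamma(1),x)^2-t(1-t)\,d(\gamma(0),\gamma(1))^2
\end{equation}
for every geodesic $\gamma$, every point $x$ and every $t\in[0,1]$.
\end{defn}

\begin{theorem}[{\cite[Theorem 5]{zhang}}]\label{thm:main}
For any $k\geq1$ and any Hilbert spaces $\Lambda_i$, the function $d_{\LP}$ induces a metric on $[\LP]$ which makes it an Alexandrov space of non-negative curvature.
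\end{theorem}

Taking every $\Lambda_i=\{0\}$ gives the unlabelled statement~\cite[Theorem 3]{zhang}. The proof is given in Section~\ref{sec:proof}.

\begin{remark}[Prior curvature results]\label{rem:prior}
Gluing optimal couplings along chains and stars is the method of Sturm~\cite{sturm}, who also proves a quadruple comparison by gluing and describes his space as a quotient of $L^2$. That description is developed in~\cite{submetry}. The related device of lifting measures to square integrable random variables is commonly associated with Lions.

Configurations in Hilbert space that preserve the edges of a tree and decrease no distance define the \emph{tree comparison} of Lebedeva, Petrunin and Zolotov~\cite{LPZ}. They relate the tripod to non-negative curvature, and they use the collinearity argument that appears in our tripod step. Tree comparison alone gives neither geodesics nor completeness. We obtain these because our lifts lie in a closed convex set whose points all encode networks.
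\end{remark}

\section{Alexandrov geometry by lifting trees}

We use three standard facts about Borel probability measures on Polish spaces; see~\cite[Chapters 6 and 16]{kallenberg} and, for Bochner spaces,~\cite[Chapter 1]{HNVW}.
\begin{itemize}
\item The set $\Pi(\mu,\mu')$ is non-empty, weakly closed and tight, hence weakly compact (Prokhorov).
\item Each coupling disintegrates as $\mu(\diff x)\,\kappa(x,\diff x')$ for a probability kernel $\kappa$. An initial law and a sequence of probability kernels define a law on the countable product (Ionescu-Tulcea).
\item The space $L^2(\mu;\Lambda)$ is a Hilbert space. The functions $f(x)v$, with $f$ bounded and continuous and $v\in\Lambda$, span a dense subspace of it. Likewise, products $f(x)g(y)$ of bounded continuous functions span a dense subspace of $L^2(\mu\otimes\nu)$.
\end{itemize}

\subsection{Networks as vectors}\label{sec:real}

For a Polish probability space $(S,m)$, consider the Hilbert space
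\[
H_S=\bigoplus_{i,j}L^2(m\otimes m)\ \oplus\ \bigoplus_iL^2(m;\Lambda_i),
\]
with elements $a=((a_{ij}),(a_i))$. Let $K_S\subset H_S$ be the closed convex cone on which every $a_{ij}\geq0$.

\begin{defn}[Realization]
A vector $a\in K_S$ \define{realizes} a network $L$ if there are maps $\phi_i:S\to X_i$ with $(\phi_i)_\#m=\mu_i$ such that, almost everywhere,
\begin{equation}\label{eq:real}
a_{ij}(s,s')=\omega(\phi_i(s),\phi_j(s')),\qquad a_i(s)=\iota_i(\phi_i(s)).
\end{equation}
\end{defn}

Any measure-preserving maps $\phi_i$ define a realization by~\eqref{eq:real}. Conversely, every $a\in K_S$ realizes a network $N(a)$: take $k$ disjoint copies of $(S,m)$, with kernel $a_{ij}$ on the $(i,j)$ block and labels $a_i$. By definition, $a$ realizes $L$ exactly when there is a weak isomorphism from $N(a)$ to $L$.

Suppose that $a,a'\in K_S$ realize $L,L'$ through $(\phi_i)$ and $(\phi_i')$. Then the measures $\pi_i=(\phi_i,\phi_i')_\#m$ form a partitioned coupling, and changing variables in each term of~\eqref{eq:dis} gives
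\begin{equation}\label{eq:short}
\|a-a'\|=\dis(\pi)\geq D(L,L').
\end{equation}

\subsection{Lifting trees}

We first check that optimal couplings exist, by the usual compactness and approximation argument (compare~\cite{CM,hyper,sturm}).

\begin{lemma}\label{lem:opt}
For any networks $L$ and $L'$, some partitioned coupling has distortion $D(L,L')$.
\end{lemma}

\begin{proof}
Since $\prod_i\Pi(\mu_i,\mu_i')$ is compact, it suffices to show that $\dis^2$ is continuous. After expanding the squares in~\eqref{eq:dis}, only the cross terms depend on $\pi$. A kernel cross term has the form
\[
B_\pi(u,u')=\iint u(x,y)\,u'(x',y')\,\diff\pi_i(x,x')\,\diff\pi_j(y,y').
\]
This is bilinear, and $|B_\pi(u,u')|\leq\|u\|_{L^2(\mu_i\otimes\mu_j)}\|u'\|_{L^2(\mu_i'\otimes\mu_j')}$ for every $\pi$. The $L^2$-limits of $u$ and $u'$ therefore give uniform limits in $\pi$, so by density we may take $u=f(x)g(y)$ and $u'=f'(x')g'(y')$ with bounded continuous factors. Then $B_\pi=\int ff'\,\diff\pi_i\cdot\int gg'\,\diff\pi_j$, which is weakly continuous. In the same way, a label cross term reduces to $\langle v,v'\rangle\int ff'\,\diff\pi_i$.
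\end{proof}

\begin{prop}[Tree lifting]\label{prop:tree}
Let $L^0,L^1,\dots$ be a finite or infinite sequence of networks, and give each index $n\geq1$ a parent $r(n)<n$. There are a Polish probability space $(S,m)$ and vectors $a^n\in K_S$ realizing $L^n$ such that
\[
\|a^n-a^{r(n)}\|=D(L^n,L^{r(n)})\qquad\text{for all }n\geq1.
\]
\end{prop}

\begin{proof}
For each $n\geq1$, take an optimal partitioned coupling $(\pi_i^n)$ of $L^{r(n)}$ and $L^n$, and disintegrate it as $\pi_i^n=\mu_i^{r(n)}(\diff x)\,\kappa_i^n(x,\diff x')$. Independently for each $i$, draw $x_i^0$ from $\mu_i^0$, and then draw $x_i^n$ from $\kappa_i^n(x_i^{r(n)},\cdot)$ for $n=1,2,\dots$ in turn. Let $m$ be the resulting law on the Polish space $S=\prod_{n,i}X_i^n$.

By induction on $n$, the pair $(x_i^{r(n)},x_i^n)$ has law $\pi_i^n$, and so $x_i^n$ has law $\mu_i^n$. The coordinate maps $S\to X_i^n$ thus define a realization $a^n$ of $L^n$. The claim is the equality in~\eqref{eq:short}.
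\end{proof}

We call $(a^n)$ a \define{lift} of the tree. By~\eqref{eq:short}, it also satisfies $\|a^n-a^l\|\geq D(L^n,L^l)$ for all $n$ and $l$.

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions are unchanged by rescaling, so we work with $D$.

\smallskip\noindent\emph{The metric: lift a path.}
The function $D$ is finite and symmetric. A lift $a,a',a''$ of the path $L,L',L''$ gives
\[
D(L,L'')\leq\|a-a''\|\leq\|a-a'\|+\|a'-a''\|=D(L,L')+D(L',L'').
\]
If $D(L,L')=0$, then $a=a'$, so $N(a)$ has a weak isomorphism to both $L$ and $L'$. Conversely, weak isomorphisms $(\phi_i)$ and $(\phi_i')$ from some $\overline L$ to $L$ and $L'$ give the partitioned coupling $((\phi_i,\phi_i')_\#\overline\mu_i)$, of distortion zero. Hence weak isomorphism is the equivalence relation $D=0$, and $D$ is a metric on $[\LP]$.

\smallskip\noindent\emph{Geodesics: lift an edge.}
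Let $a,b$ lift the edge $L,L'$, so that $\|a-b\|=D(L,L')=:\ell$. Since $K_S$ is convex, $\gamma(t)=[N((1-t)a+tb)]$ is a path from $[L]$ to $[L']$. For $s\leq t$, we have $D(\gamma(s),\gamma(t))\leq(t-s)\ell$ by~\eqref{eq:short}. Equality follows from
\[
\ell\leq D(\gamma(0),\gamma(s))+D(\gamma(s),\gamma(t))+D(\gamma(t),\gamma(1))\leq\ell .
\]

\smallskip\noindent\emph{Completeness: lift a ray.}
It suffices to find a limit for a subsequence of a given Cauchy sequence, so assume $\sum_nD(L^n,L^{n-1})<\infty$. Lift with $r(n)=n-1$. Then $\sum_n\|a^n-a^{n-1}\|<\infty$, so $a^n$ converges to some $a$ in the closed set $K_S$. By~\eqref{eq:short}, $D(L^n,N(a))\leq\|a^n-a\|\to0$.

\smallskip\noindent\emph{Curvature: lift a tripod.}
Let $\gamma$ be any geodesic, let $\ell=D(\gamma(0),\gamma(1))$, and fix $t\in[0,1]$ and $x\in[\LP]$. Choosing representatives, lift the tripod with centre $\gamma(t)$ and leaves $\gamma(0),\gamma(1),x$ to vectors $z$ and $a,b,c$. Then
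\[
\ell\leq\|a-b\|\leq\|a-z\|+\|z-b\|=t\ell+(1-t)\ell=\ell .
\]
Thus $\|a-b\|=\ell$, and equality in the triangle inequality of $H_S$ forces $z=(1-t)a+tb$. Expanding the norm gives
\[
D(\gamma(t),x)^2=\|z-c\|^2=(1-t)\|a-c\|^2+t\|b-c\|^2-t(1-t)\ell^2 .
\]
Since $\|a-c\|\geq D(\gamma(0),x)$ and $\|b-c\|\geq D(\gamma(1),x)$, this proves~\eqref{eq:curv}.
\end{proof}

\subsection{Consequences and comparisons to other results}\label{sec:consequences}

The following two results are~\cite[Corollary 2.19 and Proposition 3.10]{zhang}. For the first, take $k=2$ and trivial labels. A \define{measure hypernetwork} is then a network whose kernel vanishes outside $X_1\times X_2$. An \define{augmented measure network} is one whose kernel vanishes outside $X_1\times(X_1\sqcup X_2)$.

\begin{corollary}
The spaces of measure hypernetworks and of augmented measure networks are Alexandrov spaces of non-negative curvature.
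\end{corollary}

\begin{proof}
Requiring specified blocks $a_{ij}$ to vanish defines a closed convex subcone of $K_S$. The geodesics and limits constructed above therefore stay in the given class of networks, and~\eqref{eq:curv} is inherited from $[\LP]$.
\end{proof}

\begin{corollary}\label{cor:geo}
For every geodesic $\gamma$ from $[L]$ to $[L']$, there is an optimal partitioned coupling $(\pi_i)$ with the following property. For all $t$, the class $\gamma(t)$ is represented by the network on $(X_i\times X_i',\pi_i)$ with kernel $(1-t)\omega(x,y)+t\omega'(x',y')$ and labels $(1-t)\iota_i(x)+t\iota_i'(x')$.
\end{corollary}

\begin{proof}
Let $\ell=D(L,L')$. Lift the star with centre $\gamma(1/2)$ and leaves $L$, $L'$ and $\gamma(q)$, for rational $q\in(0,1)$, to vectors $z$, $a$, $b$ and $c_q$. As in the tripod step, $\|a-b\|=\ell$ and $z=(a+b)/2$. For $q\leq1/2$,
\[
\|c_q-b\|\geq(1-q)\ell=\|c_q-z\|+\|z-b\| .
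\]
So $z$ lies on the segment from $c_q$ to $b$, and $\|c_q-z\|=(1/2-q)\ell$. This gives $c_q=(1-q)a+qb$, also when $\ell=0$. The case $q\geq1/2$ is symmetric. By continuity, $\gamma(t)=[N((1-t)a+tb)]$ for all $t$.

Let $(\phi_i)$ and $(\phi_i')$ be the maps defining $a$ and $b$. The coupling $\pi_i=(\phi_i,\phi_i')_\#m$ is optimal by~\eqref{eq:short}, and $(1-t)a+tb$ realizes the stated network through the maps $(\phi_i,\phi_i')$.
\end{proof}

\begin{remark}[Connection to the $Z$-Gromov-Wasserstein distance]
Both~\cite{zhang} and~\cite{ZGW} describe their frameworks as covering different distances. Formula~\eqref{eq:short} links them. Suppose that the $\Lambda_i$ are separable, and put $Z=\R^{k\times k}\oplus\bigoplus_i\Lambda_i$. To $L$, associate the space $(\prod_iX_i,\bigotimes_i\mu_i)$ with the $Z$-valued kernel
\[
W(x,y)=\big((\omega(x_i,y_j))_{i,j},\,(\iota_i(x_i))_i\big).
\]
For a coupling $m$ of two such product measures,~\eqref{eq:short} shows that $\|W-W'\|_{L^2(m\otimes m;Z)}$ is the distortion of the marginals $(\pi_i)$ of $m$ on the spaces $X_i\times X_i'$. Every partitioned coupling occurs in this way, with $m=\bigotimes_i\pi_i$. Hence $d_{\LP}$ equals the $Z$-Gromov-Wasserstein $2$-distance between the associated objects.

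Through this embedding,~\eqref{eq:curv} can also be deduced from~\cite{submetry} for separable labels. That route still requires showing that the image is complete and geodesic.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof uses compactness once, in Lemma~\ref{lem:opt}, and gluing once, in Proposition~\ref{prop:tree}. The rest is elementary geometry in a Hilbert space.

In~\cite{zhang}, the triangle inequality, the classification of geodesics and completeness each need their own gluing construction, and the curvature bound rests on the classification. Here one construction serves every purpose, and the tripod step applies directly to an arbitrary geodesic. Sturm's quadruple comparison~\cite{sturm} also avoids classifying geodesics, but it is a different inequality from~\eqref{eq:curv}, and it leaves completeness and the existence of geodesics to other arguments. Compared with the submetry approach of~\cite{submetry}, allowing $S$ to depend on the tree removes the parametrization by an interval, the approximation of couplings by maps, the semigroup quotient, and the transfer of curvature bounds along submetries.

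The results of~\cite{submetry} are more general in another direction, since they allow nonlinear target spaces and all finite exponents. Our argument is confined to $p=2$ and Hilbert labels, which is the setting of Theorem~\ref{thm:main}.

\end{document}
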